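# The modular commutator obeys no linear entropy bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The modular commutator $J(A,B,C)=i\,\mathrm{Tr}\,\rho\,[\ln\rho_{AB},\ln\rho_{BC}]$ is used to read off the chirality of a many-body state. Like the entropy, it is additive under tensor products. Its known upper bound, however, is quadratic in the number of qubits. We show that no linear bound exists: for all large local dimensions $d$ there are states with $J\geq(\ln d)^{1.26}$.

We then determine, for every number of parties, which linear laws involve modular commutators. Beyond three elementary identities there are none. Asymptotically, the modular commutators of a state can be prescribed independently of each other and of all its entropies. It also follows that $J$ satisfies no continuity bound of Fannes type.

The states are explicit and are built from short sum-of-squares identities. We do not determine the exact growth exponent, which lies between $1.26$ and $2$. We show that an upper bound below $2$ would give a polynomially superlinear lower bound in Hurwitz's sum-of-squares problem over prime fields.

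**Contents**

1. Introduction to linear laws for the modular commutator
2. Building states from messages with a rank gap
3. Superlinear growth from short factorizations
4. Linear laws, continuity, and upper bounds
5. Conclusions

## 1 Introduction to linear laws for the modular commutator

Kim, Shi, Kato and Albert introduced the modular commutator to extract the chiral central charge from a single wave function [1, 2]. It has since been computed in conformal field theory [3] and studied as a measure of chirality for arbitrary finite-dimensional states [4]. For special many-body states it satisfies geometric sum rules [5], while other states give it spurious values [6].

Arguments about entropy can rely on linear inequalities that hold for *every* state. We ask whether arguments about the modular commutator can do the same. We first fix notation and recall what is known.

### 1.1 Entropies and modular commutators

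All Hilbert spaces are finite-dimensional. Since a purifying party can always be added, we consider a unit vector $\psi$ shared by the parties $1,\dots,N$. For a set $X$ of parties, $\rho_X$ is the reduced state and $X^c$ is the complementary set. The *modular Hamiltonian* $K_X$ equals $-\ln\rho_X$ on the support of $\rho_X$ and zero on its kernel. The entropy is $S(X)=\langle\psi|K_X\psi\rangle$. Inner products are antilinear in the first argument.

**Definition 1 (modular commutator).**
For two sets $X,Y$ of parties,
$$
J(X,Y):=i\langle\psi|[K_X,K_Y]\psi\rangle=-2\,\mathrm{Im}\,\langle K_X\psi|K_Y\psi\rangle . \tag{1}
$$
For disjoint $A,B,C$ we write $J(A,B,C):=J(A\cup B,B\cup C)$. This number depends only on $\rho_{ABC}$.

We write $S_\psi$ and $J_\psi$ for the lists of all entropies and all modular commutators of $\psi$. Two sets $X,Y$ *cross* if $X\cap Y$, $X\setminus Y$, $Y\setminus X$ and $(X\cup Y)^c$ are all non-empty. The following properties are standard [2, 3].

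**Lemma 1 (elementary properties).**
*Every state satisfies the following identities.*

I. **Antisymmetry:** $J(X,Y)=-J(Y,X)$.

II. **Complementation:** $J(X,Y)=J(X^c,Y)$.

III. **Non-crossing sets:** $J(X,Y)=0$ *unless $X$ and $Y$ cross.*

*Moreover, $S_\psi$ and $J_\psi$ are additive under tensor products of states. Complex conjugation in a product basis preserves $S_\psi$ and reverses the sign of $J_\psi$.*

Proof: Statement I and the claim on conjugation are visible in eq. (1). The Schmidt decomposition gives $K_X\psi=K_{X^c}\psi$, which proves II. Sets that do not cross become disjoint after suitable complementation. Their modular Hamiltonians then commute, which proves III.

For a product $\psi\otimes\phi$, the vector entering eq. (1) is $(K_X^\psi\psi)\otimes\phi+\psi\otimes(K_X^\phi\phi)$. The mixed terms of the inner product are products of entropies, so they are real. This gives additivity. $\Box$

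Let $M(d)$ be the supremum of $|J(A,B,C)|$ over all density matrices on $\mathbb C^d\otimes\mathbb C^d\otimes\mathbb C^d$. It was shown in [2] that $M(d)$ is finite. One has $\|K_X\psi\|\le\ln\dim X$ whenever $\dim X\ge4$ (see [7], Section 2.1), so the Cauchy–Schwarz inequality yields
$$
M(d)\le 8(\ln d)^2 .
$$
In the other direction, tensor powers of any state with $J\ne0$ give $M(d)=\Omega(\ln d)$. We know of no better lower bound in the literature.

The closest earlier results concern states near a Markov chain. If the conditional mutual information $I(A:C|B)$ vanishes, then so does $J(A,B,C)$ [2]. Yang [7] recently proved an approximate version of this statement, together with continuity of $J$ in trace norm. Both estimates depend on the dimension.

### 1.2 Asking for further laws

Additivity suggests that the linear lower bound has the right order, and that $|J|$ might even be bounded by a fixed combination of entropies. Since $J(X,Y)$ is the rate at which $S(Y)$ changes under the flow generated by $K_X$ [2], this would be a speed limit for modular flow. We have not seen such a bound stated as a formal conjecture, but the results above leave it open. Our first theorem excludes it.

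**Theorem 1 (superlinear growth).**
*For all sufficiently large $d$,*
$$
M(d)\ \ge\ (\ln d)^{1.26}.
$$

More generally, one can ask for *all* linear laws involving modular commutators, as Pippenger [8] did for entropies.

**Definition 2 (cones of entropies and commutators).**
Let $\mathcal J_N$ be the real vector space of functions on pairs of subsets of $\{1,\dots,N\}$ that satisfy I–III. With $\psi$ ranging over all $N$-party states, set
$$
\mathcal E_N:=\overline{\{\lambda S_\psi:\lambda\ge0\}},\qquad
\mathcal C_N:=\overline{\{\lambda (S_\psi,J_\psi):\lambda\ge0\}} .
$$

Both sets are convex cones by additivity, and $\mathcal C_N\subseteq\mathcal E_N\times\mathcal J_N$ by Lemma 1. Any further linear law involving $J$ would make this inclusion strict.

**Theorem 2 (no further linear laws).**
*For every $N$,*
$$
\mathcal C_N=\mathcal E_N\times\mathcal J_N .
$$
*In particular, suppose that*
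$$
\sum_X a_XS(X)+\sum_{X,Y}b_{X,Y}J(X,Y)\ge0
$$
*holds for all states. Then the second sum vanishes identically as a consequence of I–III.*

The theorem makes no claim about the entropy cone $\mathcal E_N$ itself. Table 1 compares the two quantities.

| | entropy | modular commutator |
|---|---|---|
| tensor products | additive | additive |
| complex conjugation | even | odd |
| largest value | $\Theta(\ln d)$ | between $(\ln d)^{1.26}$ and $8(\ln d)^2$ |
| linear inequalities | e.g. strong subadditivity | none (Theorem 2) |
| continuity after division by $\ln d$ | holds | fails (Theorem 3) |

*Table 1: Comparison of the two quantities for large local dimension $d$.*

The proofs use three ideas from other work.

- Two separated senders can produce messages whose joint entropy depends on a predicate of their inputs. This is the mechanism of *conditional disclosure of secrets* [9]. Applebaum and Arkis showed that it can operate at constant rate for very long secrets [10].
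- A Schmidt spectrum with one large and many small coefficients allows entanglement to be generated at a high rate. Bravyi [11] used such spectra.
- Hrubeš [12] obtained subquadratic sum-of-squares identities by combining products of anticommuting matrices with intersection matrices of low rank. Lemma 5 is his construction, in the form and with the parameters that we need.

We prove everything needed from these ideas. Section 2 turns a matrix factorization of the inner product into a state and computes all its modular commutators. Section 3 supplies short factorizations and proves Theorem 1. Section 4 proves Theorem 2 and discusses continuity and upper bounds.

## 2 Building states from messages with a rank gap

By eq. (1), a large modular commutator requires two modular Hamiltonians that both fluctuate strongly and do not commute. Strong fluctuations alone are easy to obtain: give all parties a common classical flag that selects a weakly or a strongly entangled state. But the same flag is then read on both cuts, and these fluctuations commute.

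We will instead let the spectrum on one cut depend on whether two random vectors $x,y$ are orthogonal. The other cut will separate $x$ from $y$.

### 2.1 Factorizations of the inner product

Throughout, $p$ is an odd prime and $x\cdot y=\sum_i x_iy_i$ for $x,y\in\mathbb F_p^n$.

**Definition 3 (factorization of the inner product).**
An $(n,m,s)$-*factorization* over $\mathbb F_p$ consists of $m\times s$ matrices $P(x),P'(y)$ and $s\times m$ matrices $Q(x),Q'(y)$, indexed by $x,y\in\mathbb F_p^n$, such that
$$
P(x)Q'(y)+P'(y)Q(x)=(x\cdot y)\,I_m\qquad\text{for all }x,y. \tag{2}
$$

Treating each product $x_iy_i$ separately gives $s=nm$. The next lemma shows that a saving over this value produces a large modular commutator.

**Lemma 2 (states from factorizations).**
*Suppose that an $(n,m,s)$-factorization over $\mathbb F_p$ exists, with $n\ge2$. Let the parties be partitioned into non-empty groups $A,B,C,D$. Then there is a state whose local dimension $d$ satisfies*
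$$
\ln d\le(n+2m+4s)\ln p \tag{3}
$$
*and a number*
$$
j\ \ge\ \frac{2p\,(\ln p)^2}{(p+1)^2}\;m(n-1) \tag{4}
$$
*with the following properties.*

1. *$J(A\cup B,Y)=j$ for every $Y\subseteq B\cup C$ that meets both $B$ and $C$.*
2. *Every modular commutator that is not obtained from these by I and II is zero.*

For the proof we need two further lemmas. The first rewrites eq. (2), by the usual Schur complement device, as a statement about the sum of a matrix depending on $x$ and a matrix depending on $y$.

**Lemma 3 (rank gap).**
*Given an $(n,m,s)$-factorization, set $R:=m+2s$. There are $R\times R$ matrices $U(x),V(y)$ over $\mathbb F_p$ such that*
$$
\dim\ker\big(U(x)+V(y)\big)=\begin{cases}m&\text{if }x\cdot y=0,\\0&\text{otherwise.}\end{cases}
$$

Proof: With blocks of sizes $m,s,s$, put
$$
U(x):=\begin{pmatrix}0&P(x)&0\\0&-I_s&0\\Q(x)&0&-I_s\end{pmatrix},\qquad
V(y):=\begin{pmatrix}0&0&P'(y)\\Q'(y)&0&0\\0&0&0\end{pmatrix}.
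$$
A vector $(r_0,r_1,r_2)$ lies in the kernel of the sum if and only if
$$
r_1=Q'(y)r_0,\qquad r_2=Q(x)r_0,\qquad P(x)r_1+P'(y)r_2=0 .
$$
Given the first two equations, eq. (2) turns the third into $(x\cdot y)r_0=0$. $\Box$

### 2.2 The state and its modular Hamiltonians

We start from a classical experiment. Let $\mathcal P\subset\mathbb F_p^n$ contain one non-zero vector from each line through the origin. It has $v:=(p^n-1)/(p-1)$ elements. Draw
$$
\omega=(x,y,r,z)\in\mathcal P\times\mathcal P\times\mathbb F_p^R\times\mathbb F_p^R
$$
uniformly at random. We regard $x$ and $y$ as the inputs of two senders and $(r,z)$ as noise that they share. Each sender computes a message from their own input and the noise. The four groups receive the *records*
$$
\omega_A=(x,r,z),\qquad \omega_B=(x,\;U(x)r+z),\qquad \omega_C=(y,\;V(y)r-z),\qquad \omega_D=(y,r,z).
$$

**Definition 4 (coherent version of the experiment).**
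For a complex matrix $F$ with rows and columns indexed by $\mathcal P$, let
$$
\psi_F:=p^{-R}\sum_{\omega}F_{xy}\;|\omega_A\rangle^{\otimes|A|}\,|\omega_B\rangle^{\otimes|B|}\,|\omega_C\rangle^{\otimes|C|}\,|\omega_D\rangle^{\otimes|D|}.
$$

Every party thus holds a copy of the record of its group. A record takes at most $p^{n+2R}$ values, which gives eq. (3). Distinct $\omega$ give orthogonal terms, and therefore
$$
\langle\psi_F|\psi_G\rangle=\mathrm{Tr}\,F^\dagger G . \tag{5}
$$

We now choose $F$. Let $E$ be the rank-one projection whose entries all equal $1/v$. Let $L_{xy}=1$ if $x\cdot y=0$, and $L_{xy}=0$ otherwise. Thus $L$ is the symmetric point–hyperplane incidence matrix of a projective space. The fraction of ones in each row is
$$
w:=\frac{p^{n-1}-1}{p^n-1},\qquad \frac1{p+1}\le w<\frac1p . \tag{6}
$$
Set
$$
F:=E-\frac{1+i}{v}\,L,\qquad \psi:=\psi_F .
$$
The entries of $F$ are $-i/v$ on orthogonal pairs and $1/v$ on all other pairs. Hence $\psi$ is a unit vector, and all its terms have the same modulus.

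We will need the singular values of $F$. Since $EL=LE=wvE$, we have
$$
EF=FE=\mu E,\qquad \mu:=1-w-iw . \tag{7}
$$
Any two distinct hyperplanes share the same number of points, so $L^2$ is a linear combination of $I$ and $E$. Consequently $FF^\dagger$ is a scalar on the kernel of $E$. Using $\mathrm{Tr}\,FF^\dagger=1$ we obtain
$$
FF^\dagger=\lambda_0E+\lambda_1(I-E),\qquad \lambda_0=(1-w)^2+w^2,\qquad \lambda_1=\frac{1-\lambda_0}{v-1}. \tag{8}
$$
Note that $1/2\le\lambda_0<1$ and $v-1\ge p^{n-1}$. The two gaps that will appear in the modular spectra are
$$
\Lambda:=\ln\frac{\lambda_0}{\lambda_1}\ \ge\ (n-1)\ln p,\qquad \Delta:=m\ln p . \tag{9}
$$

We write $\chi\doteq\chi'$ if the two vectors differ by a *real* multiple of $\psi$.

**Lemma 4 (action of all modular Hamiltonians).**
*The state $\psi$ has the following properties.*

*(a) $K_{A\cup B}\,\psi\doteq-\Lambda\,\psi_{\mu E}$.*

*(b) If $Y\subseteq B\cup C$ meets both $B$ and $C$, then $K_Y\psi\doteq-\Delta\,\psi_{-iL/v}$.*

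*(c) If neither $Y$ nor $Y^c$ is one of the sets in (a) or (b), then $K_Y\psi\doteq0$.*

Part (a) is where the two senders must be separate. Each message is computed on one side of the cut between $A\cup B$ and $C\cup D$, so the messages do not affect the spectrum on that cut.

Proof of Lemma 4: (a) The record $\omega_B$ is a function of $\omega_A$, and $\omega_C$ is a function of $\omega_D$. Up to isometries on the two sides of the cut, which do not depend on $G$, the vector $\psi_G$ therefore equals
$$
\Big(\sum_{x,y}G_{xy}|x\rangle|y\rangle\Big)\otimes\Big(p^{-R}\sum_{r,z}|r,z\rangle|r,z\rangle\Big).
$$
The second factor is maximally entangled and adds only a constant to the modular Hamiltonian. Thus $K_{A\cup B}\,\psi\doteq\psi_G$ with $G=-\ln(FF^\dagger)\,F$. By eqs. (7) and (8),
$$
G=-(\ln\lambda_1)F-\Lambda\,EF=-(\ln\lambda_1)F-\Lambda\,\mu E ,
$$
which proves (a).

For the other two parts, call the tuple of records held by a set of parties its *view*. We use the following observation:

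> If the view of $Y^c$ determines $\omega$, then $\rho_Y$ is diagonal. Its eigenvalues are the probabilities of the views of $Y$ in the classical experiment.

Indeed, in this case distinct $\omega$ give orthogonal vectors on $Y^c$, and all terms of $\psi$ have equal modulus.

(b) Here $Y^c$ contains $A\cup D$, so its view determines $\omega$. The view of $Y$ is equivalent to $(\omega_B,\omega_C)$. For fixed $x,y$, the linear map
$$
(r,z)\mapsto\big(U(x)r+z,\;V(y)r-z\big)
$$
has the kernel $\{(r,-U(x)r):(U(x)+V(y))r=0\}$. By Lemma 3 this kernel has dimension $mL_{xy}$. Each view that occurs therefore has probability $v^{-2}p^{-2R+mL_{xy}}$.

Hence $K_Y$ multiplies the term of $\psi$ indexed by $\omega$ by $2\ln v+2R\ln p-\Delta L_{xy}$. Since $L_{xy}F_{xy}=-iL_{xy}/v$, this proves (b).

(c) The record $\omega_A$ together with either $\omega_C$ or $\omega_D$ determines $\omega$. So does $\omega_D$ together with $\omega_B$.

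Suppose that neither the view of $Y$ nor that of $Y^c$ determines $\omega$. Then a side that meets $A$ is contained in $A\cup B$, and a side that meets $D$ is contained in $C\cup D$. The two sides must then be $A\cup B$ and $C\cup D$, which is excluded.

Since $K_Y\psi=K_{Y^c}\psi$, we may thus assume that the view of $Y^c$ determines $\omega$. Up to a bijection, the view of $Y$ is either trivial or one of
$$
\omega_A,\qquad\omega_B,\qquad\omega_C,\qquad\omega_D,\qquad\omega,\qquad(\omega_B,\omega_C).
$$
The last possibility occurs only for the sets in (b). All the others are uniformly distributed on their ranges. For $\omega_B$ and $\omega_C$ this is because $z$ is uniform and independent of $(x,y,r)$. By the observation, $\rho_Y$ is a multiple of a projection, and $K_Y\psi\doteq0$. $\Box$

Proof of Lemma 2: The numbers $\langle\psi|K_X\psi\rangle$ are real. The right-hand side of eq. (1) is therefore unchanged when real multiples of $\psi$ are added to $K_X\psi$ and $K_Y\psi$.

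For $Y$ as in Lemma 4(b), eq. (5) and $\mathrm{Tr}\,EL=wv$ now give
$$
J(A\cup B,Y)=-2\Lambda\Delta\;\mathrm{Im}\,\mathrm{Tr}\Big[(\mu E)^\dagger\,\frac{-iL}{v}\Big]
=-2\Lambda\Delta\,w\;\mathrm{Im}(-i\bar\mu).
$$
Since $-i\bar\mu=w-i(1-w)$, this equals
$$
j:=2w(1-w)\,\Lambda\,\Delta . \tag{10}
$$
By eq. (6) we have $w(1-w)\ge p/(p+1)^2$, and eq. (9) then yields the bound (4).

It remains to check the other pairs. A set as in Lemma 4(c) has zero modular commutator with every set. Two sets as in Lemma 4(b) give the same vector up to $\doteq$, so their modular commutator is zero too. Together with I and II, this covers all cases. $\Box$

Eq. (10) has a simple dynamical meaning. Start from $\psi_E$, where $x$ and $y$ are unentangled. The flow generated by $K_{B\cup C}$ rotates the phase of the orthogonal pairs at frequency $\Delta$. For fixed $p$, it creates entanglement of order $n$ between $x$ and $y$ within a time of order $1/m$.

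## 3 Superlinear growth from short factorizations

For fixed $p$, Lemma 2 gives a modular commutator of order $nm$ on $O(n+m+s)$ qubits. We therefore need factorizations with $s$ much smaller than $nm$.

### 3.1 An example with anticommuting matrices

Over $\mathbb F_p$, the matrices
$$
\xi=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \eta=\begin{pmatrix}1&0\\0&-1\end{pmatrix}
$$
and their product $\xi\eta$ are invertible and anticommute pairwise. For even $q$ and $1\le a\le q/2$ put
$$
g_{2a-1}:=\eta^{\otimes(a-1)}\otimes\xi\otimes I_2^{\otimes(q/2-a)},\qquad
g_{2a}:=\eta^{\otimes(a-1)}\otimes\xi\eta\otimes I_2^{\otimes(q/2-a)} .
$$
Then $g_1,\dots,g_q$ are invertible, pairwise anticommuting matrices of size $m=2^{q/2}$. The choice
$$
P(x)=Q(x)=\sum_a x_ag_a,\qquad P'(y)=Q'(y)=\frac12\sum_a y_ag_a^{-1}
$$
is a $(q,m,m)$-factorization. This is the classical Hurwitz–Radon construction. With Lemma 2 it already shows
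$$
M(d)=\Omega(\ln d\cdot\ln\ln d).
$$

The gain is small because only logarithmically many matrices of a given size can anticommute pairwise.

### 3.2 Polynomial savings

Following Hrubeš [12], we now assign variables to *products* of the $g_a$. Some pairs of products commute, so their cross terms no longer cancel. These terms are removed by a polynomial of low degree in the size of an intersection, a device familiar from Frankl and Wilson [13].

**Lemma 5 (short factorizations, after Hrubeš).**
*Let $q$ be even and $1\le\ell\le q/2$. Over $\mathbb F_p$ there is an $(n,m,s)$-factorization with*
$$
n=\binom q{2\ell},\qquad m=2^{q/2},\qquad s=m\sum_{a=0}^{\ell}\binom qa .
$$

Proof: We first construct the polynomial. The power series $\sqrt{1+u}-1$ has no constant term. Its coefficients lie in $\mathbb Z[1/2]$, since they are signed Catalan numbers divided by powers of two. Let $c_a\in\mathbb Z[1/2]$ be the coefficient of $u^\ell$ in $(\sqrt{1+u}-1)^a$. It vanishes for $a>\ell$.

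For an integer $k\ge0$, compare the coefficients of $u^\ell$ in
$$
(1+u)^{k/2}=\sum_a\binom ka\big(\sqrt{1+u}-1\big)^a .
$$
This gives
$$
\varphi(k):=\sum_{a=0}^{\ell}c_a\binom ka=\binom{k/2}{\ell}.
$$
In particular,
$$
\varphi(0)=\varphi(2)=\dots=\varphi(2\ell-2)=0,\qquad\varphi(2\ell)=1. \tag{11}
$$
As $p$ is odd, the $c_a$ can be reduced modulo $p$, and eq. (11) remains true in $\mathbb F_p$.

Index the coordinates of $x$ and $y$ by the subsets $\sigma\subseteq\{1,\dots,q\}$ of size $2\ell$. Let $e_\sigma$ be the product of the $g_a$ with $a\in\sigma$, taken in increasing order. Moving one product past another produces the sign $(-1)^{|\sigma||\tau|-|\sigma\cap\tau|}$. Since the sizes are even,
$$
e_\tau^{-1}e_\sigma=(-1)^{|\sigma\cap\tau|}\,e_\sigma e_\tau^{-1}. \tag{12}
$$

For each $T\subseteq\{1,\dots,q\}$ with $|T|\le\ell$, define the $m\times m$ matrices
$$
G_T(x):=\sum_{\sigma\supseteq T}x_\sigma e_\sigma,\qquad
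H_T(y):=\frac{c_{|T|}}2\sum_{\tau\supseteq T}y_\tau e_\tau^{-1}.
$$
The sum of $c_{|T|}$ over all such $T$ contained in $\sigma\cap\tau$ is $\varphi(|\sigma\cap\tau|)$. Using eq. (12) we get
$$
\sum_T\big(G_T(x)H_T(y)+H_T(y)G_T(x)\big)
=\sum_{\sigma,\tau}x_\sigma y_\tau\;\varphi(|\sigma\cap\tau|)\;\frac{1+(-1)^{|\sigma\cap\tau|}}2\;e_\sigma e_\tau^{-1}.
$$
Terms with odd $|\sigma\cap\tau|$ vanish. Terms with even $|\sigma\cap\tau|<2\ell$ vanish by eq. (11). Only the terms with $\sigma=\tau$ remain, and they add up to $(x\cdot y)I_m$.

Let $P(x)$ and $Q(x)$ be the block row and the block column of the matrices $G_T(x)$. Let $P'(y)$ and $Q'(y)$ be the block row and the block column of the $H_T(y)$, in the same order. Then the identity just proved is eq. (2). $\Box$

Proof of Theorem 1: Take $p=3$ and $q=10\ell$ in Lemma 5. The binary entropy function $h$, measured in bits, satisfies
$$
7.219<10\,h(1/5)<7.22,\qquad 10\,h(1/10)<4.69 .
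$$
The standard entropy estimates for binomial coefficients give
$$
\frac{2^{7.219\,\ell}}{10\ell+1}\le n\le2^{7.22\,\ell},\qquad m=2^{5\ell},\qquad s\le2^{9.69\,\ell}.
$$

Apply Lemma 2 with one party in each group, and trace out $D$. By eq. (3), the local dimension $d_\ell$ satisfies
$$
\ln d_\ell\le7\ln3\cdot2^{9.69\,\ell}<8\cdot2^{9.69\,\ell}.
$$
By eq. (4),
$$
J(A,B,C)\ \ge\ \frac38(\ln3)^2\,m(n-1)\ \ge\ \frac{mn}5\ \ge\ \frac{2^{12.219\,\ell}}{50\ell+5}. \tag{13}
$$

Given a large $d$, choose the largest $\ell$ with $8\cdot2^{9.69\,\ell}\le\ln d$. The state embeds into local dimension $d$ without changing $J$. By the maximality of $\ell$,
$$
(\ln d)^{1.26}=O\big(2^{1.26\cdot9.69\,\ell}\big)=O\big(2^{12.2094\,\ell}\big).
$$
For large $\ell$ this is smaller than the right-hand side of eq. (13). $\Box$

## 4 Linear laws, continuity, and upper bounds

### 4.1 Prescribing all modular commutators

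The states above have modular commutators that are arbitrarily large compared with their entropies. To prove Theorem 2, we show that the directions obtained in this way span $\mathcal J_N$.

Proof of Theorem 2: For $N\le3$ no two sets cross, so $\mathcal J_N=\{0\}$ and there is nothing to prove. Let $N\ge4$.

For crossing $X,Y$, define $\delta_{X,Y}\in\mathcal J_N$ as follows. It equals $1$ on the four pairs $(X',Y')$ with $X'\in\{X,X^c\}$ and $Y'\in\{Y,Y^c\}$. It equals $-1$ on the four reversed pairs, and $0$ elsewhere. These functions span $\mathcal J_N$.

Fix crossing $X,Y$ and use the groups
$$
A=X\setminus Y,\qquad B=X\cap Y,\qquad C=Y\setminus X,\qquad D=(X\cup Y)^c .
$$
A subset of $Y$ meets both $B$ and $C$ exactly when it crosses $X$. The state of Lemma 2 thus satisfies
$$
J_\psi=j\,f_{X,Y},\qquad f_{X,Y}:=\sum_{\substack{Y'\subseteq Y\\ Y'\text{ crosses }X}}\delta_{X,Y'} . \tag{14}
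$$

Use the factorizations from the proof of Theorem 1. Every entropy is at most $N\ln d_\ell$, and $j/\ln d_\ell\to\infty$ by eq. (13). Therefore
$$
\frac1j\,(S_\psi,J_\psi)\longrightarrow(0,f_{X,Y})\qquad(\ell\to\infty).
$$
Hence $(0,f_{X,Y})\in\mathcal C_N$. The complex conjugate states give $(0,-f_{X,Y})\in\mathcal C_N$. Being a convex cone, $\mathcal C_N$ contains $(0,f)$ for every $f$ in the linear span of the $f_{X,Y}$.

By eq. (14), the difference $f_{X,Y}-\delta_{X,Y}$ is a sum of functions $\delta_{X,Y'}$ with $|Y'|<|Y|$. Induction on $|Y|$ shows that every $\delta_{X,Y}$ lies in this span. Thus $\{0\}\times\mathcal J_N\subseteq\mathcal C_N$.

Finally, for any state $\phi$, any $\lambda\ge0$ and any $f\in\mathcal J_N$,
$$
(\lambda S_\phi,f)=\lambda(S_\phi,J_\phi)+(0,f-\lambda J_\phi)\in\mathcal C_N .
$$
Taking the closure gives $\mathcal E_N\times\mathcal J_N\subseteq\mathcal C_N$.

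A linear inequality that holds for all states holds on $\mathcal C_N$. Evaluating it at $(0,f)$ and $(0,-f)$ shows that its commutator part vanishes on $\mathcal J_N$. $\Box$

In particular, $\mathcal C_4$ contains points with $I(A:C|B)=0$ and any prescribed value of $J(A,B,C)$. The vanishing of $J$ on exact Markov chains therefore does not pass to limits of rescaled vectors. This is consistent with the estimates of [7], because the dimension grows along our sequences.

### 4.2 Failure of asymptotic continuity

By the Fannes inequality, states at small trace distance have nearly the same entropy per qubit, uniformly in the dimension. The next theorem shows that the continuity of $J$ proved in [7] cannot be brought into this form.

**Theorem 3 (no bound of Fannes type).**
*For all sufficiently large $d$ and every $0<\epsilon<1$ there are tripartite states $\rho_0,\rho_\epsilon$ of local dimension $d+1$ with*
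$$
\tfrac12\|\rho_\epsilon-\rho_0\|_1=\epsilon,\qquad
J(A,B,C)_{\rho_\epsilon}-J(A,B,C)_{\rho_0}\ \ge\ \epsilon\,(\ln d)^{1.26}.
$$

Proof: Let $\rho$ be the state constructed in the proof of Theorem 1. Add a new basis vector $|\bot\rangle$ to each of the three parties, and set
$$
\rho_0:=|\bot\bot\bot\rangle\langle\bot\bot\bot|,\qquad\rho_\epsilon:=(1-\epsilon)\rho_0+\epsilon\rho .
$$
The two summands have orthogonal supports on every party, so the trace distance is $\epsilon$ and all marginals are block diagonal. On the support of each block, a modular Hamiltonian of $\rho_\epsilon$ differs from that of the corresponding summand by a constant. The modular commutator of $\rho_\epsilon$ is thus the weighted average of those of $\rho_0$ and $\rho$. The first of these is zero. $\Box$

For $\epsilon=(\ln d)^{-1/4}$, the distance from a pure product state tends to zero while $J/\ln d$ tends to infinity.

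### 4.3 What a better upper bound would imply

Let $s_p(n)$ be the least $s$ for which there is a polynomial identity
$$
\Big(\sum_{a=1}^nx_a^2\Big)\Big(\sum_{b=1}^nu_b^2\Big)=\sum_{k=1}^sf_k(x,u)^2 \tag{15}
$$
with bilinear forms $f_k$ over $\mathbb F_p$. Determining its growth is Hurwitz's problem over this field. Hrubeš [12] proved $s_p(n)=O(n^{1.62})$. To our knowledge, no lower bound of the form $n^{1+\epsilon}$ is known. Over $\mathbb C$, such a bound would imply exponential lower bounds for non-commutative circuits computing the permanent [14].

**Theorem 4 (modular commutators and sums of squares).**
*Suppose that $M(d)=O((\ln d)^\theta)$ for some $\theta<2$. Then $s_p(n)=\Omega(n^{2/\theta})$ for every fixed odd prime $p$.*

Proof: Write $(f_1,\dots,f_s)^T=H(x)u$, where the $s\times n$ matrix $H(x)$ is linear in $x$. Since $p$ is odd, eq. (15) says that $H(x)^TH(x)=(x\cdot x)I_n$. This implies $s\ge n$. Polarization gives
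$$
H(x)^TH(y)+H(y)^TH(x)=2\,(x\cdot y)\,I_n .
$$
Hence $P=H^T$, $Q=H$, $P'=H^T/2$ and $Q'=H/2$ form an $(n,n,s)$-factorization. Lemma 2 yields a state with $\ln d\le7s\ln p$ and $J=\Omega(n^2)$. The hypothesis then gives $n^2=O(s^\theta)$. $\Box$

The same argument shows that identities of length $n^{1+o(1)}$ over one odd prime field would give $M(d)=(\ln d)^{2-o(1)}$.

## 5 Conclusions

We have constructed explicit states whose modular commutator is a constant multiple of the product of two gaps in their modular spectra. This product can exceed the number of qubits by a polynomial factor. There are three consequences.

(1) Although it is additive, the modular commutator is not bounded by any fixed linear combination of entropies and logarithms of dimensions.

(2) For every number of parties, antisymmetry, complementation and the vanishing on non-crossing sets are its only universal linear laws. Any other linear relation, such as those found for gapped ground states, requires assumptions on the state.

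(3) The modular commutator per qubit is not continuous in trace norm uniformly in the dimension.

The exact growth exponent of $M(d)$ remains open. It lies between $1.26$ and $2$, and lowering the upper end would give new lower bounds in Hurwitz's problem.
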